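# Tight Approximations for Capacitated Partition Vertex Cover in FPT Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In Capacitated Partition Vertex Cover (C-PVC), the edges of a hypergraph of rank $f$ are split into $\omega$ groups, and capacitated vertices must serve a prescribed number of edges from each group. Dabas, Khuller and Rivkin gave an $(f+1)$-approximation in time $n^{O(\omega)}$ for the weighted soft-capacitated problem, and an $(f+\epsilon)$-approximation in time $n^{O(\omega/\epsilon)}$ for the unweighted hard-capacitated problem. They asked whether the first ratio can be lowered to $f$, and whether ratio $f$ is possible with $\omega$ out of the exponent of $n$.

We answer both questions affirmatively. For every $f\ge2$ we give: $(i)$ a randomized $f$-approximation for weighted soft C-PVC in time $2^{\mathrm{poly}(\omega)}$ times a polynomial, and $(ii)$ a randomized $f$-approximation for unweighted hard C-PVC that is also fixed-parameter tractable in $\omega$ alone. The ratio $f$ is optimal under the Unique Games Conjecture.

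## 1 Introduction

The *Vertex Cover* problem asks for a cheapest set of vertices that meets every edge. In hypergraphs whose edges have at most $f$ vertices it has a classical $f$-approximation [4, 16], and the Unique Games Conjecture rules out any smaller constant [20]. Much later work asks which side constraints can be added without losing this ratio.

One such constraint limits the number of edges that a vertex can serve. With *soft* capacities, several copies of a vertex may be bought, and Guha et al. [15] obtained ratio $f$ with arbitrary weights. With *hard* capacities, the weighted problem is as hard as Set Cover [9]. For the unweighted problem, Kao [17] and Wong [25] obtained ratio $f$, improving on Cheung et al. [8].

A second line of work covers only some of the edges. For a single coverage threshold, ratio $f$ is known with both soft [5, 23] and hard [18] capacities. Bera et al. [6] introduced one threshold for each of $\omega$ groups of edges. They gave an $O(\log\omega)$-approximation for uncapacitated graphs and showed that the problem contains Set Cover. For such graphs, Bandyapadhyay et al. [2] obtained ratio $2+\epsilon$ in time $n^{O(\omega/\epsilon)}$ without weights. This was improved to ratio $2$ in time $n^{O(\omega)}$ with weights [10, 21]. Dabas, Khuller and Rivkin [11] combined the two lines.

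**Definition 1 (C-PVC).** The input is a hypergraph $(V,E)$ with $n$ vertices and $m$ edges, each of size at most $f$. Parallel edges are allowed. Each vertex has a weight $w_v\ge0$ and a positive integer capacity $k_v$. The edges are partitioned into groups $E_1,\dots,E_\omega$ with positive integer thresholds $\rho_g$. A solution buys $x_v\in\mathbb Z_{\ge0}$ copies of each vertex and assigns at least $\rho_g$ edges of each $E_g$ to vertices they contain, with at most $k_vx_v$ edges assigned to $v$. The goal is to minimize $\sum_vw_vx_v$. This is the *soft* variant. The *hard* variant requires $x_v\le1$.

The algorithms of [11] have ratio $f+1$ in time $(n+m)^{O(\omega)}$ for the weighted soft variant, and ratio $f+\epsilon$ in time $n^{O(\omega/\epsilon)}$ for the unweighted hard variant. We improve the ratio and the running time of both. Let $|I|$ be the input size.

**Theorem 2.** *For every $f\ge2$, Soft Capacitated Weighted Partition Vertex Cover has a randomized $f$-approximation that runs in time $2^{\omega^{O(1)}}|I|^{O(1)}$. The hidden constants do not depend on $f$.*

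**Theorem 3.** *For every $f\ge2$, Hard Capacitated Unweighted Partition Vertex Cover has a randomized $f$-approximation that runs in time $2^{\omega^{O(f)}}|I|^{O(1)}$. The time is also at most $2^{2^{O(\omega)}}|I|^{O(1)}$, whatever $f$ is.*

Both algorithms always return a feasible solution, and they achieve the ratio with probability at least $1/2$. The algorithms of [11], in contrast, are deterministic.

The case $\omega=1$ contains Vertex Cover, so the ratio is optimal under the Unique Games Conjecture. Recent preprints obtain the same threshold as NP-hardness for $f\ge4$ [19] and $f=2$ [24]. The running time of Theorem 2 also has the right form. Set Cover on $\omega$ elements is a special case [6], and approximating it within any constant is NP-hard [12]. Hence the randomized Exponential Time Hypothesis forces a factor $2^{\omega^{\Omega(1)}}$.

**Related Work.** Bajpai et al. [1] approximate a constant number of more general covering constraints, and they also enumerate expensive elements. Lokshtanov et al. [22] give parameterized approximations for capacitated hitting set with the *solution size* as the parameter. Their result can be combined with the additive bound of [11] to get ratio $f+\epsilon$ for the unweighted hard variant in time FPT in $\omega$, $f$ and $1/\epsilon$. That combination does not remove $\epsilon$ or handle large weighted solutions. To our knowledge, Theorems 2 and 3 are new even for $\omega=2$.

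**Organization of the paper.** Section 2 gives a basic rounding scheme. Section 3 develops our replacement for enumeration, and Section 4 collects tools for $f=2$. Sections 5 and 6 prove Theorems 2 and 3. Proofs marked $(\dagger)$ are in the Appendix.

### 1.1 Technical Challenges and Key Ideas

**Basic rounding.** We first round the LP with factor $f$ and an additive loss of $O(\omega)$ vertices. As in [2, 11], each edge is given to at most one vertex of small LP value. As in the dependent rounding of Gandhi et al. [13], vertices of large value make up the shortfall when that vertex is not bought. The rest of the paper removes the additive loss.

**Avoiding enumeration.** Earlier algorithms pay for this loss by guessing many vertices of the optimum. We use a dichotomy from LP duality instead. Either the dual gives a distribution that hits the optimum with probability depending only on $\omega$, or there is an LP solution in which all remaining expensive vertices have tiny values. In the second case we can replace each important vertex of the optimum by two random candidates. Grouping edges by their guessed endpoints and guessing approximate loads are ideas from [22]. Here the optimum may be arbitrarily large, so we measure loads only on certain reference sets of edges, which a halving procedure finds.

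**Making known vertices pay.** The dichotomy is useful only if a bounded number of known optimal vertices pays for the additive loss. For $f\ge3$ this is easy. For $f=2$, a vertex of LP value $1$ may overflow after rounding. It then needs a second copy or a helper, which uses up its whole budget. We add inequalities of knapsack-cover type [7, 6] and show that enough of these vertices avoid overflow.

## 2 The LP and the Basic Rounding Scheme

We assume that the instance is feasible, which one flow computation checks. We use the relaxation of [11]:
$$\sum_{v\in e}y_{e,v}\le1,\qquad\sum_{e\in E_g}\sum_{v\in e}y_{e,v}\ge\rho_g,\qquad\sum_{e\in\delta(v)}y_{e,v}\le k_vx_v,\qquad0\le y_{e,v}\le x_v\le m .$$
In the hard variant we also require $x_v\le1$. A *point* is a solution $z=(x,y)$ of this system. We fix an integral optimum $z^*=(x^*,y^*)$ of cost $\mathrm{OPT}$. A function applied to a set means the sum over that set, and $wx(A)=\sum_{v\in A}w_vx_v$.

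We will sometimes set aside a set $M$ of vertices with fixed integer multiplicities. The vertices of $V'=V\setminus M$ are *active*, and $c_e=\sum_{v\in e\cap V'}y_{e,v}$. Two edges are in the same *class* if they have the same group and the same intersection with $M$. Let $d$ be the number of classes.

**Lemma 4 $(\dagger)$.** *Let $z$ be a point that is integral on $M$. Suppose that integer multiplicities on $V'$ admit a capacity-respecting fractional assignment that covers each edge $e$ to extent $\hat c_e\le1$. If $\hat c(C)>c(C)-1/d$ for every class $C$, then these multiplicities and $x|_M$ form a feasible solution. An integral assignment can be found in polynomial time.*

### 2.1 Plans

Fix a point, and ignore vertices with $x_v=0$. Put $t_{e,v}=y_{e,v}/x_v$, so that $t_{e,v}\le1$ and $\sum_et_{e,v}\le k_v$. An active vertex is *low* if $x_v<1/f$ and *high* otherwise. Call these sets $L$ and $U$, and put $X_u=fx_u$ for $u\in L$.

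A vector $Z\in\{0,1\}^L$ says which low vertices are bought, one copy each. A *plan* is a fractional assignment whose entries are affine functions of $Z$. The *mean* of such a function is its value at $X$.

Each high vertex gets two rates $\alpha_v,\varphi_v\ge0$. They are either *regular*, meaning $\alpha_v+\varphi_v=fx_v$, or *full*, meaning $\min\{\alpha_v,\varphi_v\}\ge x_v$. For an edge $e$ define
$$S_e=\sum_{v\in e\cap U}\alpha_vt_{e,v},\quad Q_e=\sum_{v\in e\cap U}\varphi_vt_{e,v},\quad p_e=\max_{u\in e\cap L}fy_{e,u}<1,\quad\chi_e=\max\{S_e,\ p_e+Q_e\}.$$
If $e$ has no low vertex, then $p_e=0$.

**Lemma 5.** *We have $\chi_e\ge c_e$. If all high vertices of $e$ are regular, then $\chi_e\ge fc_e/\max\{2,|e\cap V'|\}$.*

*Proof.* Suppose that all high vertices of $e$ are regular and that $e$ has $j$ low vertices. Then $fc_e\le S_e+Q_e+jp_e$. If $e$ has no high vertex, the right side is at most $j\chi_e$. If $j=0$, it is at most $2\chi_e$. Otherwise it equals $S_e+(p_e+Q_e)+(j-1)p_e\le(j+1)\chi_e$, and $j+1\le|e\cap V'|$. This proves the second claim. A full vertex adds at least $y_{e,v}$ to both $S_e$ and $Q_e$, so the first claim follows. ∎

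Given targets $b_e\le\min\{1,\chi_e\}$, the *basic plan* treats each edge as follows. Unless stated otherwise, $b_e=c_e$.

1. If $S_e\ge b_e$, the edge is *sure*. Its high vertices share the constant load $b_e$, each carrying at most $\alpha_vt_{e,v}$.
2. Otherwise it is *risky*. A low vertex $u$ attaining $p_e$ carries $Z_ut_{e,u}$; this term is $0$ if there is none. The high vertices share the load $\theta_e(1-Z_ut_{e,u})$ in proportion to $\varphi_vt_{e,v}$, where $\theta_e=(b_e-p_e)^+/(1-p_e)$.

The coverage of $e$ is nondecreasing in $Z$, is at most $1$, and has mean at least $b_e$. A bought low vertex stays within its capacity. The load $B_v(Z)$ of a high vertex on risky edges is nonnegative and nonincreasing. Since $\theta_e(1-p_e)\le Q_e$, its mean is at most $\varphi_v\sum_{e\text{ risky}}t_{e,v}$.

When $\alpha_v$ is a positive integer, define the *room* of $v$ by
$$R_v=\min\{k_v,\ \alpha_vk_v-(\text{load of $v$ on sure edges})\}.$$
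It is at least $\sum_{e\text{ risky}}t_{e,v}$, so
$$B_v(X)\le\varphi_vR_v.\tag{1}$$
If $B_v(Z)\le R_v$, then $\alpha_v$ copies suffice. Otherwise we need at most $\lceil(B_v(Z)-R_v)/k_v\rceil\le B_v(Z)/R_v$ further copies. Thus, with $0/0=0$,
$$v\text{ needs at most }\alpha_v+B_v(Z)/R_v\text{ copies.}\tag{2}$$

### 2.2 Executing a Plan

The next lemma is the usual random-walk form of iterated rounding. See [3] for much stronger versions.

**Lemma 6 $(\dagger)$.** *Given $X\in[0,1]^L$ and $d$ linear forms, we can sample in polynomial time a vector $X'\in[0,1]^L$ with mean $X$ that preserves the forms and has at most $d$ fractional coordinates. Moreover, $\operatorname{Var}(a\cdot X')\le(d+1)\sum_ua_u^2X_u$ for every $a$.*

To *execute* a plan, apply Lemma 6 to the coverages of the $d$ classes and put $Z=\lceil X'\rceil$. Every class then receives at least its mean coverage, and $\mathbb E\,B_v(Z)\le B_v(X)$.

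The *soft rates* are $\alpha_v=\lfloor fx_v\rfloor$ and $\varphi_v=fx_v-\alpha_v$. With these rates, (1) and (2) bound the expected cost on $V'$ by
$$f\cdot wx(V')+d\max_{u\in L}w_u.\tag{3}$$

## 3 Replacing the Enumeration

Let $H\subseteq V'$ and $0<\eta\le1$. For a point $z$, put $h_e=\sum_{u\in e\cap H}y_{e,u}$ and
$$b_e=\begin{cases}\min\{1,(1+\eta)(c_e-h_e)\}&\text{if $e$ meets $H$,}\\ c_e&\text{otherwise.}\end{cases}$$
Later, $b_e$ will be the coverage supplied by the active vertices outside $H$.

**Lemma 7.** *Let $K$ be a polytope of points that contains $z^*$ and has a polynomial-time separation oracle. Suppose that $W>0$, and that $w_u\le W$ and $x_u^*\le\Lambda$ for all $u\in H$. There is an algorithm with running time $\mathrm{poly}(|I|,d,f,1/\eta)$ that, with probability at least $(2+\log m)^{-\mathrm{poly}(d,f,\Lambda,1/\eta)}$, returns one of the following.*

*(a) A vertex $u\in H$ with $x^*_u\ge1$.*

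*(b) A point $z\in K$, a set $H_0\subseteq H$ with $w(H_0)\le2wx(H)+W/4$, and a fractional assignment to one copy of each vertex of $H_0$. The assignment covers each edge $e$ to an extent $O_e\le1$ such that, for every class $C$,*
$$\sum_{e\in C}\big(O_e+(1-O_e)b_e\big)>c(C)-1/d.\tag{4}$$

The rest of this section proves the lemma. Edges that miss $H$ contribute equally to both sides of (4), so we delete them from the classes.

Put $\epsilon=\eta/(64d)$. Choose $\beta$ with $1/\beta$ an integer, put $\kappa=d/\beta$, and then choose $\xi$, so that $f\xi\le\epsilon/16$ and
$$d\,e^{-\epsilon^2/(64\beta)}+32df\xi/\epsilon+5\kappa^2\xi\le1/(16\kappa+2).\tag{5}$$
Both $1/\beta$ and $1/\xi$ can be taken polynomial in $d$, $f$ and $1/\eta$.

### 3.1 The Strengthened LP

Each class $C$ has a *reference set* $F_C\subseteq C$ and a *scale* $s_C$, and it is either *settled* or not. We impose
$$c(F_C)+\sum_{e\in C\setminus F_C}(1-c_e)\le s_C.\tag{6}$$
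We also impose $h(F_C)\ge\epsilon s_C$ if $C$ is settled, and $h(F_C)\le\epsilon s_C$ if it is not.

Suppose that $z^*$ satisfies these constraints. Distribute the edges assigned to each $u\in H$ among its copies. The *type* of a copy is a vector indexed by the settled classes. Its $C$-coordinate is the number of its edges in $F_C$, divided by $\beta s_C$ and rounded down. By (6), the coordinates are at most $1/\beta$, and at most $\kappa$ copies have nonzero type.

We guess the list $\tau^1,\tau^2,\dots$ of the types of these copies, and put $\tau^0=0$. For $u\in H$, split the variables as $x_u=\sum_ix^i_u$ and $y_{e,u}=\sum_iy^i_{e,u}$, subject to
$$0\le y^i_{e,u}\le x^i_u,\qquad\sum_ey^i_{e,u}\le k_ux^i_u,\qquad\sum_{u\in H}x^i_u=1\quad(i\ge1),$$
$$\tau^i_C\,\beta s_C\,x^i_u\le\sum_{e\in F_C}y^i_{e,u}\le(\tau^i_C+1)\beta s_C\,x^i_u\qquad(C\text{ settled}).$$
Let $K'$ be $K$ with all these constraints. With correct guesses, it contains an extension of $z^*$.

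### 3.2 Finding the Reference Sets

Start with $F_C=C$ and $s_C=2^{\lceil\log_2m\rceil}$. Whenever a pair $(F_C,s_C)$ is set, guess whether $z^*$ has $h(F_C)\ge\epsilon s_C$. If so, $C$ becomes settled and is never changed again, and we guess the list of types afresh. The polytope $K'$ always refers to the current data.

Define the concave function $\sigma_C(z)=\sum_{e\in C}\min\{c_e,1-c_e\}$, and repeat the following steps.

1. For each class $C$, maximize $\sigma_C$ over $K'\cap\{x_u\le\xi\ \ \forall u\in H\}$. Let $z^C$ be a maximizer and $\bar\sigma_C$ its value.
2. If some unsettled $C$ has $s_C>1$ and $\bar\sigma_C<s_C/8$, set $F_C=\{e\in C:c_e(z^C)<1/2\}$ and halve $s_C$. Otherwise stop, and let $z$ be the average of the points $z^C$.

Each maximization is an LP. Let $\pi\ge0$ be the dual multipliers of the constraints $x_u\le\xi$, or a Farkas certificate if the LP is infeasible. They can be computed in polynomial time from the separation oracle [14].

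If $\pi\cdot x^*>\xi\|\pi\|_1$, then a vertex sampled in proportion to $\pi$ satisfies (a) with probability at least $\xi/\Lambda$. This inequality always holds when the LP is infeasible, since $z^*\in K'$. We guess the first LP, if any, for which it holds, and we return a sample from its multipliers.

Suppose instead that $\pi\cdot x^*\le\xi\|\pi\|_1$. By duality, every $z'\in K'$ satisfies
$$\sigma_C(z')\le\bar\sigma_C+\pi\cdot x'-\xi\|\pi\|_1 .$$
For $z'=(z^C+z^*)/2$ this gives $\sigma_C(z')\le\bar\sigma_C$. Consider the set $F_C$ chosen in step 2. An edge that contributes $1$ to the left side of (6) at $z^*$ has $c_e(z')\in[1/4,3/4]$. There are therefore at most $4\bar\sigma_C$ such edges, which is less than half the old scale. So $z^*$ still satisfies (6) after the update.

There are $O(d\log 2m)$ iterations. The guesses are the iteration at which each class is settled, at most $d$ lists of types, and one LP. Uniformly random guesses are all correct with probability $(2+\log m)^{-\mathrm{poly}(d,f,1/\eta)}$.

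If the loop stops, then $h_e\le f\xi$ for all $e$ at the point $z$. By concavity, each unsettled class has $s_C=1$ or $\sigma_C(z)\ge s_C/(8d)$.

### 3.3 Sampling

For each $i\ge1$, draw two independent vertices from the distribution $x^i$. For $i=0$, draw each $u\in H$ independently with probability $\frac32x^0_u$. A vertex $u$ drawn for index $i$ offers $y^i_{e,u}/x^i_u$ to each edge $e$, and these offers fit in one copy.

Let $H_0$ be the set of drawn vertices, $\hat O_e$ the total offer to $e$, and $O_e=\min\{1,\hat O_e\}$. Then $\frac32h_e\le\mathbb E\hat O_e\le2h_e$. There are three kinds of bad event.

* *A vertex is drawn twice.* This has probability at most $(2\kappa^2+3\kappa)\xi\le5\kappa^2\xi$.
* *A settled class has $\hat O(F_C)<\frac54h(F_C)$.* By the type constraints, $\hat O(F_C)$ is a constant plus independent terms in $[0,\beta s_C]$ whose total mean is at most $2s_C$. The event requires a deviation of at least $\epsilon s_C/4$. By the Chernoff bound, its probability is at most $e^{-\epsilon^2/(64\beta)}$ per class.
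* *A settled class has $\sum_{e\in F_C}(\hat O_e-O_e(1-b_e))>\epsilon s_C/8$.* The difference $\hat O_e-O_e$ is at most the sum of the pairwise products of the offers. So the summand is nonnegative, with mean at most $2h_e^2+4h_e(c_e-h_e)\le4f\xi c_e$. By (6) and Markov's inequality, the probability is at most $32f\xi/\epsilon$ per class.

Write $wx(H)=A_0+A_1$, where $A_0$ comes from index $0$. Then $A_1\le\kappa W$ and $\mathbb E\,w(H_0)\le\frac32A_0+2A_1$. By Markov's inequality, $w(H_0)\le2wx(H)+W/4$ holds with probability at least
$$\frac{A_0/2+W/4}{2A_0+2A_1+W/4}\ge\frac1{8\kappa+1}.$$
By (5), with probability at least $1/(16\kappa+2)$ this cost bound holds and no bad event occurs.

It remains to check (4). We always have $c_e-b_e\le h_e$, and also
$$c_e-b_e\le2h_e\mathbf 1[c_e<1/2]-\tfrac\eta2\min\{c_e,1-c_e\}.$$
This is clear if $b_e=1$. Otherwise the left side is $(1+\eta)h_e-\eta c_e$, and we use $2h_e\le\eta/4$. By (6), at most $2s_C$ edges of $C\setminus F_C$ have $c_e<1/2$.

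For an unsettled class, it follows that
$$c(C)-b(C)\le(2\epsilon+4f\xi)s_C-\tfrac\eta2\sigma_C(z)\le4\epsilon s_C-\tfrac\eta2\sigma_C(z).$$
This is less than $1/d$ if $s_C=1$, and at most $0$ otherwise. For a settled class,
$$c(C)-b(C)\le h(F_C)+2f\xi s_C\le\tfrac54h(F_C)-\epsilon s_C/8\le\sum_{e\in F_C}O_e(1-b_e).$$
This proves Lemma 7. ∎

## 4 Avoiding Overflow When $f=2$

Throughout this section, $f=2$. For an active vertex $v$ and a set $A\subseteq\delta(v)$, put $r=|A|-k_v$ and
$$\Phi(v,A)=\sum_{e\in A}(1-c_e)+\sum_{u\in V'\setminus\{v\}}\min\Big\{\sum_{e\in A\cap\delta(u)}y_{e,u},\ 2rx_u\Big\}.$$
Whenever $f=2$, we add to the LP the constraints
$$\Phi(v,A)\ge r(2-x_v)\qquad\text{for all $v$ and $A$ with }1\le r\le k_v.\tag{KC}$$

**Lemma 8 $(\dagger)$.** *Integral solutions satisfy (KC), and (KC) can be separated in polynomial time. If a point satisfies (KC) and $x_v\le1$, then $\Phi(v,A)\ge r$ whenever $r\ge1$.*

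Let $D$ be a set of high vertices with $x_v\le1$. For $v\in D$ and $e\in\delta(v)$, let $u$ denote the other active endpoint, if there is one. Abbreviate $y=y_{e,v}$, $\ell=y_{e,u}$ (or $0$), and $q=1-c_e=1-y-\ell$.

**The default plan.** Edges that miss $D$ follow the basic plan. When such an edge has no low endpoint, each endpoint carries its LP share. This is allowed because we always use rates with $\alpha_v\ge x_v$. On each of its edges, a vertex $v\in D$ has a *level* $\theta$.

* If $u$ is high or absent, then $\theta=y$. Here $v$ carries $\theta$, and $u$ carries the sure load $\ell$.
* If $u$ is low, then $\theta=(c_e-2\ell)^+/(1-2\ell)$. Here $u$ carries $Z_ut_{e,u}$ and $v$ carries $\theta(1-Z_ut_{e,u})$.

In both cases $\theta\le c_e$, and $\theta\le y$ if $y\le1/2$. In particular, $\theta\le2y$. Changing the level by $\Delta$ changes the mean coverage by $(1-p_e)\Delta$.

**Shedding and compensating.** For each such pair $(e,v)$, define
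$$\nu=\begin{cases}\min\{y,\ell/3\}&\text{if $u$ is high and }q\le1/8,\\0&\text{otherwise,}\end{cases}\qquad\mu=\min\{\theta-\nu,\ 16yq\}.$$
Let $J\subseteq D$. A vertex $v\in J$ *sheds* if, on each edge, it lowers its level by $\mu$ and hands a further load $\nu$ to $u$. There is one exception: when $u\in J$, it hands over $\nu$ only if $y<1/8$. A vertex of $D\setminus J$ *compensates* if it raises its level by $\mu/32$ on each edge. Since $\mu/32\le yq/2$, levels and coverages stay at most $1$.

The *class weight* of $v$ for $C$ is $\sum_{e\in C\cap\delta(v)}(1-p_e)\mu$. Suppose that $J$ sheds and $D\setminus J$ compensates. If $J$ has at most $1/33$ of each class weight, then no class loses mean coverage.

Call $v$ *safe* in a plan if we know $a\in[0,1]^L$ and $a_0\in\mathbb R$ such that
$$a_0+1/28\le a\cdot X\le1,\qquad\text{and the load of $v$ is at most $k_v$ whenever }a\cdot Z\ge a_0 .$$
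A vertex whose load never exceeds $k_v$ is safe, with $a=0$ and $a_0=-1$.

**Lemma 9.** *For each $v\in D$ we can compute a nonnegative function $\lambda_v$ on $D\setminus\{v\}$ with the following property. If $v\in J$ sheds and $\lambda_v(J)\le\lambda_v(D)/16$, then $v$ is safe. This remains true if other vertices of $J$ hand over less than prescribed.*

*Proof.* If $q>1/8$, then $\nu=0$ at both endpoints and $\mu=\theta$, so $v$ carries nothing. If $q\le1/8$ and $y<1/8$, then $\ell>3/4$ and $\nu=y$, so again $v$ carries nothing.

Let $A$ be the set of remaining edges, which have $q\le1/8\le y$. Put $r=|A|-k_v$. We may assume $r\ge1$, since otherwise $v$ is safe. The *relief* on $e\in A$ is $1$ minus the load of $v$ on $e$. We need total relief at least $r$. Note that $16yq\ge2q$ on $A$.

* If $u$ is low, the new level is at most $1-2q$. The relief is at least $2q+\frac34Z_ut_{e,u}$.
* If $u$ is absent, or high and outside $J$, the relief is at least $\min\{1,\ell+\nu+2q\}$. This is at least $\frac87(\ell+q)$, since $\nu\ge\ell/7$ and $\ell+q\le7/8$.
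* If $u\in J$, then $v$ receives at most $\ell$, and only when $\ell<1/8$. If $\mu=16yq$, the load is at most $c_e-2q$. Otherwise it is at most $\nu+1/8<3/4$. Either way, the relief is at least $2q$.

By Lemma 8, we can choose nonnegative numbers $\lambda^0\le\sum_{e\in A}(1-c_e)$ and $\lambda(u)\le\min\{\sum_{e\in A\cap\delta(u)}y_{e,u},\,2rx_u\}$ whose sum is exactly $r$. Let $\lambda_v$ be the restriction of $\lambda$ to $D\setminus\{v\}$. The total relief is at least
$$\tfrac87\big(\lambda^0+\lambda(U\setminus J)\big)+\tfrac34\sum_{u\in L}Z_u\lambda(u)/x_u .$$
Put $a_u=3\lambda(u)/(8rx_u)\le1$ and $a_0=\big(r-\frac87(\lambda^0+\lambda(U\setminus J))\big)/(2r)$. Then $a\cdot Z\ge a_0$ implies relief at least $r$. Moreover $a\cdot X=3\lambda(L)/(4r)\le1$. Finally, $\lambda(J)\le r/16$ gives
$$a\cdot X-a_0\ge\frac{\frac87(r-\lambda(J))-r}{2r}\ge\frac1{28}.\qquad∎$$

**Lemma 10 $(\dagger)$.** *Suppose we are given $j\ge1$ nonnegative weight functions on $D$, and a nonnegative function $\lambda_v$ on $D\setminus\{v\}$ for each $v\in D$. We can sample a set $J\subseteq D$ that has at most $1/33$ of each of the $j$ weights and satisfies $\lambda_v(J)\le\lambda_v(D)/16$ for all $v\in J$. Apart from at most $66j$ exceptions, each vertex lies in $J$ with probability at least $1/(400j)$.*

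## 5 Soft-Capacitated Weighted Partition Vertex Cover

### 5.1 Removing the Additive Loss

**Lemma 11.** *There are $\Gamma=O(d^3)$ and $\eta_0=\Omega(d^{-2})$ with the following property. Let $z$ be a point in which all active vertices with $x_v>0$ have weight at most $W$. Let $0<\eta\le\eta_0$ and*
$$G=\{v\in V':1-\eta\le x_v\le1\ \text{ or }\ x_v\ge2\}.$$
*If $w(G)\ge\Gamma W$, then we can round $z$ on $V'$ so that each class $C$ has coverage at least $c(C)$ and the expected cost is at most $f\cdot wx(V')$.*

*Proof.* We will have $\eta_0\le1/4$. Let $G'=G$ if $f\ge3$, and $G'=\{v\in V':x_v\ge2\}$ if $f=2$. Give each $v\in G'$ the full rates $\alpha_v=\varphi_v=x_v$, give the other high vertices the soft rates, and execute the basic plan. The mean load of $v\in G'$ is at most $k_vx_v$. So it needs at most $1+x_v\le fx_v-1/2$ copies in expectation. If $w(G')\ge2dW$, this saving pays for the additive term in (3).

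Otherwise $f=2$, and $D=G\setminus G'$ has weight at least $(\Gamma-2d)W$. Take the default plan for $D$, with soft rates outside $D$. Call $u\notin D$ *critical* if $3/4<x_u<1$. Let $N_u$ be the sum of the amounts $\nu$ over all pairs $(e,v)$ with $v\in D$ and other endpoint $u$. We execute one of two modified plans.

* **Plan I**, with probability $3/4$. Each critical $u$ hands the load $\nu$ to $v$, for each such pair.
* **Plan II**, with probability $1/4$. Choose $J$ by Lemma 10, using the class weights and the functions of Lemma 9. Then $J$ sheds and $D\setminus J$ compensates.

In both plans, each class $C$ has mean coverage at least $c(C)$. We bound the number of copies of each high vertex.

*Noncritical vertices outside $D$.* These have $\alpha_u\ge\frac43x_u$. On an edge that meets $D$, such a vertex carries at most $\frac43\ell\le\alpha_ut_{e,u}$. So (1) still holds, and it needs at most $2x_u$ copies in expectation.

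*Critical vertices.* Here $\alpha_u=1$ and $\varphi=\varphi_u=2x_u-1>1/2$. Let $R$ be the room in the default plan, and put $N=N_u$. The room is $R+N$ in Plan I and at least $R-N$ in Plan II. If $R=N=0$, one copy suffices. If $R>0$ and $N\le R/2$, then by (1) and (2) the expected number of additional copies is at most
$$\frac34\cdot\frac{\varphi R}{R+N}+\frac14\cdot\frac{\varphi R}{R-N}\le\varphi .$$
If $N>R/2$, buy two copies in Plan II. They suffice because $u$ carries at most $2t_{e,u}$ on each edge. Indeed, a risky edge with $\theta_e>0$ has $p_e<c_e$, and hence $\theta_e\le c_e<2y_{e,u}$. The expected number of additional copies is then at most $\frac34\cdot\frac23\varphi+\frac14\le\varphi$. In every case, $u$ needs at most $2x_u$ copies in expectation.

*Vertices of $D$.* In both plans their levels are at most $2y$. For Plan II, the level is at most $y+y/2+y/3$ when $y\le1/2$, and at most $1$ otherwise. So $2\le2x_v+2\eta$ copies always suffice.

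In Plan II each $v\in J$ is safe. Lemma 6 gives $\operatorname{Var}(a\cdot X')\le d+1$. By Cantelli's inequality, $a\cdot Z\ge a\cdot X'\ge a_0$ holds with probability at least $1/(1+784(d+1))$, and then one copy suffices. Thus all but $66d$ vertices of $D$ save a copy with probability at least
$$\gamma=\frac1{1600d\,(1+784(d+1))}.$$

Altogether, the expected cost is at most
$$2wx(V')+2\eta\,w(D)-\gamma\big(w(D)-66dW\big)+dW.$$
Taking $\eta_0=\gamma/4$ and $\Gamma=134d+2d/\gamma$ proves the lemma. ∎

### 5.2 The Full Algorithm

*Proof of Theorem 2.* A flow computation tests whether $\mathrm{OPT}=0$, so assume it is positive. Guess the vertex $v^\circ$ that maximizes $w_vx^*_v$, together with its multiplicity, and let $W$ be this maximum. Then $W\le\mathrm{OPT}\le nW$. Put $M=\{v^\circ\}$, so that $d\le2\omega$. Also guess a bound $\overline{\mathrm{OPT}}\in[\mathrm{OPT},\,\mathrm{OPT}+W/(4f)]$. There are polynomially many choices in total.

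Let $K$ be the LP with the constraints $x_{v^\circ}=x^*_{v^\circ}$, $wx(V)\le\overline{\mathrm{OPT}}$, and $x_v=0$ whenever $w_v>W$. Every $z\in K$ satisfies
$$W+f\cdot wx(V')\le f\cdot\mathrm{OPT}+W/4-(f-1)W\le f\cdot\mathrm{OPT}-3W/4.\tag{7}$$
If $f\ge d+2$, then (3) already gives expected total cost at most $f\cdot\mathrm{OPT}-3W/4$. So assume $f\le d+1$, and put $\eta=\min\{\eta_0,1/(16\Gamma),1/f\}$.

Call an active vertex *heavy* if $w_v>W/(4d)$. By the choice of $v^\circ$, heavy vertices have $x^*_v<4d$. We maintain a set $T$ of heavy vertices whose positive multiplicities are fixed in $K$. Initially it is empty.

1. If $|T|\ge4d\Gamma$, then every $z\in K$ has $w(G)\ge w(T)\ge\Gamma W$. Finish with Lemma 11.
2. Otherwise apply Lemma 7, where $H$ is the set of heavy vertices outside $T$ and $\Lambda=4d$.
3. In outcome (a), add $u$ to $T$, guess $x_u^*$, fix it in $K$, and return to step 1.
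4. In outcome (b), finish with Lemma 11 if $w(G)\ge\Gamma W$. Otherwise buy $H_0$ and round $V'\setminus H$ as follows.

If $f=2$, first raise to $1$ every $x_v\in(1-\eta,1)$ with $v\in V'\setminus H$. This increases $2wx(V')$ by at most $2\eta\Gamma W\le W/8$. Now form the basic plan on $V'\setminus H$ with soft rates.

The numbers $b_e$ of Section 3 are admissible targets. For edges that miss $H$, this is Lemma 5. An edge that meets $H$ has at most $f-1$ vertices in $V'\setminus H$. For $f\ge3$, Lemma 5 then gives the factor $f/(f-1)\ge1+\eta$. For $f=2$ there is at most one such vertex $v$. If it is low, then $p_e=2y_{e,v}$. If it is high, then $S_e=\lfloor2x_v\rfloor y_{e,v}/x_v\ge(1+\eta)y_{e,v}$, because $x_v\notin(1-\eta,1)$.

Execute this plan with the coverage of each edge $e$ weighted by $1-O_e$ in the $d$ linear forms. By (4) and Lemma 4, the result together with $H_0$ and $v^\circ$ is feasible. No low vertex outside $H$ is heavy, so the additive term in (3) is at most $W/4$. By (7), the expected total cost is at most
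$$W+f\cdot wx(V')+W/4+W/8+W/4\le f\cdot\mathrm{OPT}-W/8.$$
By (7), the same bound holds when we finish with Lemma 11. Markov's inequality then gives cost at most $f\cdot\mathrm{OPT}$ with probability at least $1/(8fn)$.

A run calls Lemma 7 only $\mathrm{poly}(\omega)$ times. It therefore succeeds with probability at least $(2+\log m)^{-\mathrm{poly}(\omega)}|I|^{-O(1)}$. We repeat it, check each output by a flow computation, and keep the cheapest feasible one. If no run gives a feasible output, we buy $m$ copies of every vertex. Since $(\ln m)^j\le j^jm$ for all $j\ge1$, the total time is $2^{\mathrm{poly}(\omega)}|I|^{O(1)}$. ∎

## 6 Hard Capacitated Unweighted Partition Vertex Cover

In Sections 6.1 and 6.2 we take $M=\emptyset$, so the classes are the groups. Every high vertex gets exactly one copy and the rates $\alpha_v=1$, $\varphi_v=\min\{1,fx_v-1\}$. These rates are regular if $x_v\le2/f$ and full otherwise.

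### 6.1 Rounding Without Second Copies

Consider a plan whose mean coverage meets every group threshold, and let $Y\in[0,1]^L$ satisfy $Y\ge X$. Suppose that each high vertex is designated as one of the following:

* *charged*, meaning $B_v(Y)\le R_v$;
* *free*, meaning that its load is at most $k_v$ for all $Z\ge\lfloor Y\rfloor$;
* *safe*, as in Section 4.

Define
$$\Psi(Y)=|U|+\|Y\|_1+\sum_{v\text{ charged}}B_v(Y)/R_v .$$
For the basic plan with $Y=X$ and all vertices charged, (1) gives
$$\Psi(X)\le\sum_{v\in U}(1+\varphi_v)+f\,x(L)\le f\,x(V).\tag{8}$$
We call $\varphi_v$ the *budget* of $v$. Part (a) of the next lemma counts tight constraints, in the manner of [8, 17, 25, 11].

**Lemma 12.** *(a) If no vertex is designated safe, we can find a solution of size at most $\Psi(Y)+\omega$.*

*(b) There is an integer $s_0=O(\omega\log2\omega)$ such that, if $s\ge s_0$ vertices are designated safe, we can find a solution of size at most $\Psi(Y)+s$ with probability at least $1/2$.*

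*Proof.* Minimize the affine function $\Psi(Y')$ over $\lfloor Y\rfloor\le Y'\le1$. The constraints are the $\omega$ group thresholds, $B_v(Y')\le R_v$ for charged $v$ with $R_v>0$, and $a\cdot Y'\ge a_0+1/28$ for safe $v$. The vector $Y$ is feasible.

Let $Y'$ be an optimal extreme point and $F$ its set of fractional coordinates. By monotonicity and Lemma 4, $Z=\lceil Y'\rceil$ gives a feasible solution. The size of $F$ is at most $\omega+s$ plus the number of tight charged constraints, and each of those contributes $1$ to $\Psi(Y')$. Hence the solution has size at most
$$\Psi(Y)+\omega+s-Y'(F).$$
This proves (a), and it proves (b) when $Y'(F)\ge\omega$.

Suppose that $Y'(F)<\omega$, and put $\Delta=224\ln(4s)$. Raise each coordinate in $F$ to $1$ independently with probability $\min\{1,\Delta Y'_u\}$.

Consider a safe vertex. If the coordinates that are certain to equal $1$ do not already give $a\cdot Z\ge a_0$, then the others have $\sum a_uY'_u\ge1/28$. Their sampled contribution has mean at least $8\ln(4s)\ge2$. By the Chernoff bound, it reaches $1\ge a_0$ except with probability $1/(4s)$.

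So with probability at least $1/2$, all safe vertices become free and at most $4\Delta\omega$ coordinates are raised. Part (a) then gives size at most $\Psi(Y)+4\Delta\omega+\omega$. This is at most $\Psi(Y)+s$ for $s\ge s_0$. ∎

### 6.2 Removing the Additive Loss

**Lemma 13.** *Let $n_0=\omega$ if $f\ge3$, and let $n_0$ be a sufficiently large constant times $\omega^3$ if $f=2$. Given a point with $x_v=1$ on a set $T$ of at least $n_0$ vertices, we can find a solution of size at most $f\,x(V)$ with probability $\Omega(1/n)$.*

*Proof.* For $f\ge3$, each $v\in T$ has $1+\varphi_v=2\le f-1$. So (8) has slack at least $\omega$, and Lemma 12(a) applies.

Let $f=2$. The default plan for any subset of $T$ agrees with the basic plan, since $x_v=1$ on $T$. Define the *overflow* $o_u$ of a high vertex as its load at $Z=0$ minus $k_u$.

A risky edge $e$ at $u$ has a low endpoint, with LP share $\ell$ say. It satisfies
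$$\varphi_ut_{e,u}-(c_e-2\ell)^+\ge\theta_e-t_{e,u}.$$
Indeed, if $c_e\ge2\ell$, the left side is $c_e-t_{e,u}$, and otherwise $\theta_e=0$. Summing over risky edges gives
$$B_u(X)\le\varphi_uR_u-o_u.\tag{9}$$
Consequently, $u$ can accept an additional sure load $N$ with $0\le N\le o_u$ and stay charged within its budget, because $\varphi_uR_u-N\le\varphi_u(R_u-N)$.

**Partners.** The load of $v\in T$ has the form $k_v+o_v-a\cdot Z$ with $a\ge0$. By (9), $a\cdot X\ge2o_v$. If $o_v\le0$, then $v$ is safe. It is also safe if all $a_u\le28o_v$: scale $a$ down until $a\cdot X=2o_v$, and then divide by $28o_v$. If $s\ge s_0$ vertices of $T$ are safe in these ways, then their unused budgets give $\Psi\le2x(V)-s$. Lemma 12(b) finishes the proof.

Otherwise, let $D$ consist of the remaining vertices of $T$. Each $v\in D$ has $o_v>0$ and a low *partner* $u$ with $a_u>28o_v$. To *upgrade* $v$ is to set $Y_u=1$. This costs at most the budget $\varphi_v=1$. It makes $v$ free even if its levels rise by $27o_v$ in total.

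For $v\in D$, if the amounts $\nu$ and $\mu$ on its edges sum to more than $3o_v$, scale them all down so that they sum to $3o_v$. We then call $v$ *scaled*. From now on, $\nu$ and $\mu$ denote the amounts after this step. Let $N_u$ be the sum of $\nu$ over pairs $(e,v)$ with $v\in D$ and other endpoint $u$. Call a vertex $u$ *poor* if $x_u>3/4$ and $N_u>o_u$.

**Case 1: at least $16\omega$ vertices are poor.** Sample each poor vertex with probability $1/2$. Let $P$ consist of the sampled vertices $u$ for which at least a third of $N_u$ comes from unsampled vertices. By Markov's inequality, each poor vertex lies in $P$ with probability at least $1/8$. So $|P|\ge2\omega$ with probability at least $1/n$.

Upgrade every $v\in D\setminus P$. On each edge to a vertex $u\in P$, let $v$ take the load $3\nu\le\ell$ from $u$. Then $v$ takes at most $9o_v$ in total. Each $u\in P$ loses at least $N_u>o_u$ and becomes free. Its unused budget exceeds $1/2$. Thus $\Psi\le2x(V)-\omega$, and Lemma 12(a) applies.

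**Case 2: fewer than $16\omega$ vertices are poor.** Remove the poor vertices from $D$, keeping the values $N_u$. Apply Lemma 10 with at most $17\omega$ weight functions. These are the class weights and, for each poor $u$, the function that gives $v$ its total $\nu$ on edges to $u$.

For an unscaled $v$, take $\lambda_v$ from Lemma 9. For a scaled $v$, let $\lambda_v(u)$ be its total $\nu$ on edges to $u$. By the choice of $n_0$ we have $\mathbb E|J|\ge s_0$, so $|J|\ge s_0$ with probability at least $1/n$.

Let $J$ shed. Each vertex of $D\setminus J$ is upgraded, compensates, and takes the load $\nu$ on each edge to a poor vertex. No group loses mean coverage. We check the high vertices in turn.

* The levels of $v\in D\setminus J$ rise by at most $3o_v+N_v\le4o_v$, so it is free.
* A poor vertex gives away at least as much as it receives, so it stays within its budget.
* Any other $u\notin D$ with $x_u>3/4$ receives at most $N_u\le o_u$. It stays within its budget by (9).
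* A high vertex $u$ with $x_u\le3/4$ carries at most $\frac43\ell\le t_{e,u}$ on each edge that meets $D$, so (1) still holds.
* An unscaled $v\in J$ is safe by Lemma 9.
* A scaled $v\in J$ sheds at least $\frac{15}{16}\cdot3o_v$ and receives at most $N_v\le o_v$. Its load never exceeds $k_v$, so it is safe.

The budgets of $J$ are unused, so $\Psi\le2x(V)-|J|$. Lemma 12(b) finishes the proof. ∎

### 6.3 The Full Algorithm

*Proof of Theorem 3.* Guess $\mathrm{OPT}$ and add the constraint $x(V)\le\mathrm{OPT}$. If $f\ge\omega+2$, guess one vertex of the optimum and fix it to $1$. Then (8) has slack at least $f-2\ge\omega$, and Lemma 12(a) suffices. So assume $f\le\omega+1$.

We maintain a set $T$ of vertices fixed to $1$, initially empty.

1. If $|T|\ge n_0$, solve the LP and finish with Lemma 13.
2. Otherwise apply Lemma 7 with $M=T$, $H=V\setminus T$ and $W=\Lambda=\eta=1$.
3. In outcome (a), add $u$ to $T$ and return to step 1.
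4. In outcome (b), return $T\cup H_0$.

In step 4, all $b_e$ are $0$, so $T\cup H_0$ is feasible by (4) and Lemma 4. Its size is at most $|T|+2x(H)+1/4\le2\,\mathrm{OPT}+1/4$. Being an integer, it is at most $2\,\mathrm{OPT}$.

In each call to Lemma 7 we have $d\le\omega\cdot\min\{2^{n_0},(n_0+1)^f\}$. This is polynomial in $\omega$ for fixed $f$, and it is $2^{O(\omega)}$ for every $f$. Repeating the algorithm as in Section 5.2, with all of $V$ as the fallback solution, gives the stated running times. ∎

## 7 Conclusion

Both variants of C-PVC have the same approximation ratio as hypergraph Vertex Cover, in time FPT in the number of groups. Two questions remain. Can the algorithms be derandomized within the same time bounds? Can the dependence on $\omega$ be reduced to $2^{O(\omega)}$? For the hard variant with unbounded $f$, even $2^{\mathrm{poly}(\omega)}$ is open.

## A Remaining Proofs from Section 2

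*Proof of Lemma 4.* We use the network of [11]. Each edge supplies one unit of flow. It can send this unit to one of its vertices, whose capacity is $k_v$ times its multiplicity, or to a node for its group, whose capacity is $|E_g|-\rho_g$. Integral flows of value $m$ correspond to feasible assignments.

The point $z$ sends $\sum_{e\in C}(1-c_e)$ units from each class $C$ to $M$ and the group nodes. All edges of $C$ are adjacent to the same such nodes. So after using the given assignment on $V'$, we can route up to that many of the remaining units of $C$ in the same way. Less than $1/d$ is left in each class. The maximum flow therefore exceeds $m-1$. The capacities are integers, so there is an integral flow of value $m$. ∎

*Proof of Lemma 6.* While more than $d$ coordinates are fractional, choose $d+1$ of them. Find a nonzero direction supported on them that preserves the forms. Move along this line, in one of its two directions, until a coordinate reaches $0$ or $1$. Choose the two probabilities so that the step has mean zero. The process stops within $|L|$ steps.

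Each step $\Delta$ satisfies $(a\cdot\Delta)^2\le(d+1)\sum_ua_u^2\Delta_u^2$ by Cauchy–Schwarz. Martingale increments are orthogonal, so
$$\operatorname{Var}(a\cdot X')\le(d+1)\sum_ua_u^2\operatorname{Var}(X'_u)\le(d+1)\sum_ua_u^2X_u.\qquad∎$$

## B Remaining Proofs from Section 4

*Proof of Lemma 8.* In an integral solution, $\Phi(v,A)$ is at least the minimum of $2r$ and the number of edges of $A$ not assigned to $v$. That number is $|A|\ge2r$ if $x_v=0$, and it is at least $r$ if $x_v=1$. For $x_v\ge2$, (KC) is trivial.

To separate, fix $v$ and $r$. Partition $\delta(v)$ according to the other active endpoint, with one part for the edges that have none. The function $\Phi$ is a sum over the parts. Each part contributes a minimum of at most two expressions, each of which is additive over the chosen edges up to a constant. So for every $j$, sorting finds the best $j$ edges in a part. Dynamic programming over the parts then minimizes $\Phi(v,A)$ subject to $|A|=k_v+r$. If (KC) is violated, choosing the smaller term in each minimum gives a violated linear inequality.

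Finally, let $x_v\le1$. For $r\le k_v$, (KC) gives $\Phi(v,A)\ge r$. For $r>k_v$ we have $\sum_{e\in A\cap\delta(u)}y_{e,u}\le|A|x_u\le2rx_u$, so no term is truncated. Then $\Phi(v,A)=\sum_{e\in A}(1-y_{e,v})\ge|A|-k_v=r$. ∎

*Proof of Lemma 10.* The exceptions are the vertices that carry more than $1/66$ of one of the $j$ weights. Sample each other vertex independently with probability $1/(200j)$. If the sample has more than $1/33$ of some weight, put $J=\emptyset$. Otherwise let $J$ consist of the sampled vertices $v$ for which the sample has at most $1/16$ of $\lambda_v$.

Condition on $v$ being sampled. It is discarded only if the rest of the sample has more than $1/66$ of some weight, or more than $1/16$ of $\lambda_v$. By Markov's inequality, this has probability at most $(66j+16)/(200j)<1/2$. ∎
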